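# On the Polynomial Invariants of Programs with Counter-Dependent Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nondeterministic programs whose assignments are affine in the data variables, with coefficients that are polynomials in integer counters. Our main result is that the ideal of all polynomial relations between the initial and the current values of the variables is computable, for arbitrary control flow and any number of counters. When there is a single counter that counts steps, we also compute all polynomial invariants for any fixed initial configuration. Thus the strongest algebraic invariant of a P-finite automaton is computable. These results extend both the computability of strongest algebraic invariants of affine programs and the computability of the algebraic relations among P-finite sequences.

## 1 Introduction

A basic task in program analysis is to find properties that hold whenever control reaches a given location. Among the most studied of these are polynomial equations between the program variables. The valid equations form an ideal, whose zero set is the Zariski closure of the set of reachable configurations. This closure is called the *strongest algebraic invariant*. As usual in this setting, tests are replaced by nondeterministic choice.

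For programs with polynomial assignments, the invariants up to any given degree can be computed [16]. By Hilbert's basis theorem, some degree suffices to generate all invariants. The difficulty is to know when that degree has been reached. Hrushovski, Ouaknine, Pouly and Worrell [10] solved this problem for programs with affine assignments, and showed that it is unsolvable for programs with polynomial assignments. Even for a single polynomial loop it is at least as hard as the Skolem problem [17].

One of the simplest sources of non-linearity is multiplication by a loop counter. It appears in programs that compute factorials, binomial coefficients, Taylor series and continued fractions. A loop of this kind without branching computes *P-finite sequences*, and the algebraic relations among these can be found using difference Galois theory [7]. In the presence of branching, complete methods are known when the branches have hypergeometric closed forms [11, 12]. To our knowledge the general problem has remained open, already for one loop with one counter and two branches.

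**Contributions of this paper.** We call a program *counter-affine* if each assignment adds integer constants to the counters and applies to the other variables an affine map whose coefficients are polynomials in the counters. We prove two results.

- For every counter-affine program, the ideal of all polynomial relations between initial and current values is computable (Theorem 4.9). There may be any number of counters, and they may be incremented and decremented. The main step is to show that the executions along finitely many patterns $u_0v_1^*u_1\cdots v_m^*u_m$ are Zariski dense among all executions (Theorem 4.5).
- If there is one counter, incremented at every step, then the strongest algebraic invariant is computable for every fixed initial configuration (Theorem 5.4). This remains true if the counter can also be reset (Corollary 5.5).

With several counters and resets, no algorithm exists (Remark 5.6). We do not settle the case of fixed initial values for general counter-affine programs, and we give no complexity bounds.

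**Related Work.** Karr [13] computed the affine invariants of affine programs. All polynomial invariants can be computed for various classes of loops with closed forms [11, 12, 14, 15, 19]. Our results require no closed forms. In [1] a counter constrains the control flow, while the matrices are constant. Here the matrices themselves depend on the counters.

The closest work is [10], which builds on the algorithm of Derksen, Jeandel and Koiran [5] for matrix groups. From [5] we take the use of Schur's theorem to show that cyclic subgroups account for a closure up to finite index. From [10] we take induction on rank and a graph controlled by exterior algebra (see also [3]). Both papers rely on matrix multiplication being a polynomial map. The composition of counter-dependent updates is not polynomial, and we show that continuity in each argument separately is enough. Single cycles are handled by two theorems of Feng [7, 8].

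P-finite automata were introduced by Buna-Marginean, Cheval, Shirmohammadi and Worrell [4], who decide their equivalence using modules over $\mathbb{Q}[x]$. In Section 5 we use one such module for each degree, and bound the exceptional counter values uniformly in the degree.

## 2 Overview

### Counter-Affine Programs

Program 1 builds the numerators and denominators of a continued fraction, choosing one of two partial denominators in each round.

```
(x, u, v, u', v', z) := (1, 1, 0, 0, 1, 1)
while * do
    if * then (u, v, u', v') := (v, x·u + v,        v', x·u' + v')
    else      (u, v, u', v') := (v, x·u + (2x+1)·v, v', x·u' + (2x+1)·v')
    (x, z) := (x + 1, −x·z)
```
*Program 1. A counter-affine program with the invariant $uv'-u'v=z$.*

Formally, a counter-affine program has counters $x=(x_1,\dots,x_r)$, a row vector $y$ of $n\ge1$ data variables, and a finite directed graph of locations, one of which is initial. Each edge $a$ carries a vector $c_a\in\mathbb{Z}^r$ and a matrix $A_a\in\mathbb{Q}[x]^{n\times n}$, and performs
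$$(x,y):=\bigl(x+c_a,\;yA_a(x)\bigr).$$
Inhomogeneous terms are expressed through a data variable that is always $1$. A word $w$ of edges performs an update of the same form, where $c_\varepsilon=0$, $A_\varepsilon=I_n$ and
$$c_{uv}=c_u+c_v,\qquad A_{uv}(x)=A_u(x)\,A_v(x+c_u).$$
The case $r=0$ is that of affine programs. If $r=1$, all increments are $1$, and there is one location, we have the transition structure of a P-finite automaton.

For a set $L$ of words, define
$$J(L)=\{f\in\mathbb{Q}[x,C,M] : f(x,c_w,A_w(x))=0\text{ for all }w\in L\}.$$
Here $C$ is an $r$-tuple of indeterminates, $M$ is an $n\times n$ matrix of indeterminates, and the equation is an identity in $x$.

Let $L$ be the set of paths from the initial location to a location $q$. A polynomial $f(x,y,x',y')$ vanishes on all pairs consisting of an initial configuration and a configuration reached from it at $q$ if and only if
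$$f(x,\,y,\,x+C,\,yM)\in J(L)\cdot\mathbb{Q}[x,C,M,y].\tag{1}$$
This follows from the Zariski density of $\mathbb{Z}^r\times\mathbb{Q}^n$. Any data variable can be given a fixed initial value by substitution in (1). So our first goal is to compute $J(L)$.

By a standard encoding (Appendix B), we may assume that there is one location. Then $L=\Sigma^*$, where $\Sigma$ is the set of edges.

### Symbolic and Fixed Counters

A counter cannot in general be given a fixed initial value by substitution. Consider the loop $(x,y):=(x+1,xy)$. If $x$ starts at a positive integer and $y\neq0$, then $y$ grows factorially and no nonzero polynomial is invariant. Hence there is no nonzero relation of the form (1). If instead $x$ starts at $-N\le0$, then
$$x(x+1)\cdots(x+N)\,y=0$$
is an invariant. In Section 5 we show that for a step counter such exceptions disappear once the initial value is large enough.

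### The Algorithm

A *bounded language* is, for our purposes, a finite union of sets $u_0v_1^*u_1\cdots v_m^*u_m$, where the $u_i$ and $v_i$ are words. The procedure in Figure 1 searches for a bounded language whose relations are preserved by every edge.

```
def all_relations(Σ) =
    for each bounded language B containing ε do
        compute J(B) and J(B ∪ BΣ)
        if the two ideals are equal then return (B, J(B))
```
*Figure 1. Computing $J(\Sigma^*)$.*

We must show that $J(B)$ is computable and that the search stops. The first point reduces to a single starred word, and hence to a linear difference equation.

For the second point, we put a Noetherian topology on the monoid of updates. In a group of updates, the sets approximated by bounded languages include a normal subgroup with a finitely generated periodic quotient. We show that this quotient is finite, and then reduce the general case to groups by induction on rank.

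## 3 Background on Zariski Closures

Let $F$ be a field of characteristic zero. For $X\subseteq F^N$, write $I(X)$ for the ideal of polynomials over $F$ that vanish on $X$. Subsets of $F^N$ carry the induced Zariski topology. This topology is *Noetherian*: descending chains of closed sets stabilise, and every set has finitely many irreducible components. A set is irreducible exactly when its ideal is prime, so chains of irreducible closed subsets of any subspace have length at most $N$.

The dimension of $X$ is the Krull dimension of the quotient by $I(X)$. It does not increase under a rational map defined on all of $X$. Let $h_D(X)$ be the rank of the matrix that lists the values on $X$ of all monomials of degree at most $D$. For large $D$ this is a polynomial in $D$ of degree $\dim X$. The ideal $I(X\times Y)$ is generated by $I(X)$ and $I(Y)$, in disjoint variables.

Ideals are represented by generators. Over $\mathbb{Q}$ and $\mathbb{Q}(x)$ one can compute intersections, quotients, dimensions and preimages under polynomial substitutions, and can decide membership and primality. One can also contract an ideal from $\mathbb{Q}(x)[Z]$ to $\mathbb{Q}[x,Z]$. See [2, 9].

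We use two classical facts about linear groups. A group is *periodic* if all its elements have finite order.

**Theorem 3.1** (Chevalley, Schur; see [20]). *Let $\Gamma$ be a subgroup of $\mathrm{GL}_n(F)$.*

*(a) If $H$ is a normal subgroup that is Zariski closed in $\Gamma$, then $\Gamma/H$ embeds in some $\mathrm{GL}_m(F)$.*

*(b) If $\Gamma$ is finitely generated and periodic, then it is finite.*

For $B\in\mathrm{GL}_n(F(t))$, let $\gamma(B)$ be the dimension of the Galois group of the difference equation $Y(t+1)=Y(t)B(t)$ over $\overline F(t)$. It is unchanged by translating $t$. We need only the following further properties.

**Theorem 3.2.**

*(a) [18, 21] If $B$ is defined and invertible at every $j\in\mathbb{N}$, then the set $\{(j,\,B(0)\cdots B(j-1)):j\in\mathbb{N}\}$ has dimension $1+\gamma(B)$.*

*(b) [7] For $F=\overline{\mathbb{Q}}$, the number $\gamma(B)$ is computable.*

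*(c) [8] For $F=\mathbb{Q}(x)$, there is a Zariski-dense set of points $a\in\overline{\mathbb{Q}}^{\,r}$ such that $B|_{x=a}$ is defined, is invertible, and satisfies $\gamma(B|_{x=a})=\gamma(B)$.*

Part (a) restates two facts: the germs of the solution sequences generate a Picard–Vessiot ring, and this ring is the coordinate ring of a torsor under the Galois group. The results cited in (b) and (c) concern the Galois group itself. We use only their consequences for its dimension.

## 4 Symbolic Counters

In this section we prove that the procedure in Figure 1 is effective and terminates. Throughout, $K=\mathbb{Q}(x)$. For $c\in\mathbb{Z}^r$, we write $\sigma^c$ for the automorphism $f(x)\mapsto f(x+c)$ of $K$, applied entrywise to vectors and matrices.

### 4.1 The Monoid of Updates

Let $\mathcal U=\mathbb{Z}^r\times K^{n\times n}$, with product
$$(c,A)(d,B)=(c+d,\;A\,\sigma^c(B)).$$
This is a monoid, and $w\mapsto(c_w,A_w)$ is a homomorphism. We call $c$ the *shift* of $(c,A)$.

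We give $\mathcal U$ the Zariski topology induced from $K^{r+n^2}$. For $X\subseteq\mathcal U$, put $J(X)=I(X)\cap\mathbb{Q}[x,C,M]$. This agrees with the notation of Section 2. The ideals $I(X)$ and $J(X)$ can be computed from one another, and either one determines the closure of $X$.

**Proposition 4.1.** *Left and right multiplication by a fixed element of $\mathcal U$ are continuous. Consequently:*

*(a) $\overline X\;\overline Y\subseteq\overline{XY}$ for all $X,Y\subseteq\mathcal U$;*

*(b) if $X$ and $Y$ are irreducible, then so is $XY$.*

*Proof.* Fix $(d,B)\in\mathcal U$ and $f\in K[C,M]$. Let $q\in\mathbb{Q}[x]$ be a common denominator of the entries of $B$. For every $c\in\mathbb{Z}^r$, the element $q(x+c)$ of $K$ is nonzero. Hence $f$ vanishes at $(c,A)(d,B)$ exactly when the polynomial
$$q(x+C)^{\deg f}\,f\bigl(C+d,\;M\,B(x+C)\bigr)$$
vanishes at $(c,A)$.

For left multiplication, obtain $f'$ by applying $\sigma^{-d}$ to the coefficients of $f$. Then $f$ vanishes at $(d,B)(c,A)$ exactly when $f'(d+c,\sigma^{-d}(B)A)=0$. This is again a polynomial condition on $(c,A)$.

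Part (a) follows by taking closures in one argument at a time. For (b), suppose that $XY\subseteq Z_1\cup Z_2$ with $Z_1,Z_2$ closed. For $g\in X$ the set $gY$ is irreducible, so it lies in some $Z_i$. The sets $\{g\in X:gY\subseteq Z_i\}$ are closed in $X$ and cover $X$. One of them therefore equals $X$. ∎

An element $g=(c,A)$ acts on row vectors $y\in K^n$ by $y\cdot g=\sigma^{-c}(yA)$. This is a right action by semilinear maps, and $g$ is determined by its shift and its action. The kernel and image of $g$ are subspaces of $K^n$. The *rank* of $g$ is the dimension of its image, which is the rank of $A$. As for linear maps, $g^n$ and $g^{n+1}$ have equal rank, and $K^n=\operatorname{im}g^n\oplus\ker g^n$.

For a decomposition $K^n=V\oplus W$, let $\mathcal U(V,W)$ be the set of elements with kernel $V$ and image $W$. This is a group. Its identity has shift zero and projects onto $W$ along $V$. The inverse of $g$ has the opposite shift, vanishes on $V$, and inverts $g$ on $W$. The elements of shift zero form a copy of $\mathrm{GL}(W)$ with its Zariski topology.

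**Proposition 4.2.** *Let $\Gamma$ be a subgroup of $\mathcal U(V,W)$, let $Z$ be closed in $\Gamma$, and let $g\in\Gamma$. If $Zg\subseteq Z$, then $Zg=Z$. In particular, the closure of $\{g^j:j\ge1\}$ contains the subgroup generated by $g$.*

*Proof.* Right multiplication by $g$ is a homeomorphism of $\Gamma$. Thus $Z\supseteq Zg\supseteq Zg^2\supseteq\cdots$ is a chain of closed sets, and $Zg^{j+1}=Zg^j$ for some $j$. Now cancel $g^j$. For the last assertion, take $Z$ to be the closure in $\Gamma$ of the positive powers of $g$. ∎

### 4.2 Dense Bounded Languages

Let $S\subseteq\mathcal U$ be the image of $\Sigma^*$. Call a subset of $\mathcal U$ *tame* if it lies in the closure of the image of a bounded language. Subsets, closures and finite unions of tame sets are tame. By Proposition 4.1(a), so are products of two tame sets. We aim to show that $S$ is tame, and begin with groups.

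**Proposition 4.3.** *Let $X\subseteq S\cap\mathcal U(V,W)$ be nonempty and tame. Then the subgroup $\Gamma$ of $\mathcal U(V,W)$ generated by $X$ is tame.*

*Proof.* By Proposition 4.2, the singleton $\{g^{-1}\}$ is tame for each $g\in X$. Hence every singleton in $\Gamma$ is tame. We work in the topology of $\Gamma$, and write $e$ for its identity.

Choose a maximal set $H$ among the tame irreducible closed subsets of $\Gamma$ that contain $e$. It exists because $\{e\}$ is such a set and chains have bounded length. Suppose that $Y\subseteq\Gamma$ is tame, irreducible and contains $e$. By Proposition 4.1, the closure of $HY$ is tame and irreducible. It contains both $H$ and $Y$, so by maximality
$$Y\subseteq H.\tag{2}$$

Taking $Y=HH$ shows that $H$ is closed under products. By Proposition 4.2 we have $Hh=H$ for all $h\in H$, so $H$ is a subgroup. Taking $Y=gHg^{-1}$ shows that $H$ is normal.

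If $Y\subseteq\Gamma$ is tame and irreducible and $g\in Y$, then (2) gives $Yg^{-1}\subseteq H$. Every set has finitely many irreducible components, so *every tame subset of $\Gamma$ meets only finitely many cosets of $H$.*

Applied to $X$, this shows that $\Gamma/H$ is finitely generated. If $g$ is a product of elements of $X$, then $g\in S$, so $\{g^j:j\ge1\}$ is tame and $gH$ has finite order. In particular the generators have finite order, so every element of $\Gamma/H$ is represented by such a product. Thus $\Gamma/H$ is periodic.

Let $\Gamma_0$ be the kernel of the shift homomorphism $\Gamma\to\mathbb{Z}^r$. The group $\Gamma/\Gamma_0H$ is finitely generated, periodic and abelian, and is therefore finite. It follows that
$$\Gamma_0H/H\;\cong\;\Gamma_0/(\Gamma_0\cap H)$$
has finite index in $\Gamma/H$, and so is finitely generated and periodic. But $\Gamma_0$ is a subgroup of $\mathrm{GL}(W)$, and $\Gamma_0\cap H$ is normal and closed in it. By Theorem 3.1 the displayed group is finite.

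Hence $\Gamma$ is a finite union of cosets $Hg$, each of which is tame. ∎

We next treat products along which the rank is constant. Write $X^{\le m}$ for the set of products of between $1$ and $m$ elements of $X$.

**Proposition 4.4.** *Let $X\subseteq S$ be a tame set of elements of rank $\rho$. Then the nonempty products of elements of $X$ that have rank $\rho$ form a tame set.*

*Proof.* Form a directed graph on $X$, with an edge $g\to h$ when $\operatorname{im}g\cap\ker h=0$. A product $g_1\cdots g_m$ has rank $\rho$ exactly when $g_1\to\cdots\to g_m$ is a path. It then has the kernel of $g_1$ and the image of $g_m$.

Let $\iota(g)\in\Lambda^\rho K^n$ and $\kappa(h)\in\Lambda^{n-\rho}K^n$ be the wedge products of bases of $\operatorname{im}g$ and $\ker h$. Then $g\to h$ exactly when $\iota(g)\wedge\kappa(h)\neq0$. Put $N=\binom n\rho$. Suppose that $g_i\to h_i$ for $1\le i\le m$, and that $g_j\not\to h_i$ whenever $j>i$. The matrix $(\iota(g_j)\wedge\kappa(h_i))_{j,i}$ is then triangular with nonzero diagonal, and has rank at most $N$. So $m\le N$. This has three consequences.

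1. A shortest path between two vertices has at most $N$ edges. Indeed, it has no shortcuts, so we can list its edges in reverse order.
2. At most $N$ strongly connected components contain an edge. Given finitely many such components, order them so that none reaches an earlier one, and choose an edge in each.
3. Along any path, at most $2N$ edges join different components. To see this, take every second such edge.

By (3), each path splits into at most $2N+1$ paths that stay within a component. In a component without edges, such a path is a single element of $X$. By (2), it therefore suffices to fix one component containing an edge $s\to t$, and to show that the products of its paths form a tame set.

Let $G=\mathcal U(\ker t,\operatorname{im}s)$, with identity $e$. For each vertex $g$ of the component, let $p_g$ be the product of a shortest path from $t$ to $g$. Let $q_g$ be the product of a shortest path from $g$ to $s$, omitting the first vertex; thus $q_s$ is the identity of $\mathcal U$. For each edge $g\to h$ of the component, $p_gq_g$ and $p_ghq_h$ are products of paths from $t$ to $s$. By (1), they lie in the tame set $G\cap X^{\le2N+2}$. Let $\Gamma$ be the subgroup of $G$ generated by this set. It is tame by Proposition 4.3.

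The element $z_g=q_g(p_gq_g)^{-1}p_g$ has shift zero. Since $\ker e=\ker p_g$, we have $p_gz_g=ep_g=p_g$. So $z_g$ fixes $\operatorname{im}p_g=\operatorname{im}g$ pointwise, and $gz_g=g$. Inserting $z_{g_i}$ after each vertex of a path gives
$$g_1\cdots g_m=(g_1q_{g_1})\,(p_{g_1}q_{g_1})^{-1}\,(p_{g_1}g_2q_{g_2})\,(p_{g_2}q_{g_2})^{-1}\cdots(p_{g_m}q_{g_m})^{-1}\,p_{g_m}.$$
This lies in the tame set $X^{\le N+1}\,\Gamma\,X^{\le N+1}$. ∎

**Theorem 4.5.** *There is a bounded language $B$ with $J(B)=J(\Sigma^*)$.*

*Proof.* We show that the submonoid $X^*$ is tame for every tame $X\subseteq S$. This is clear if $X$ is empty. Otherwise we use induction on the largest rank $\rho$ of an element of $X$.

Let $Y$ consist of the identity and all nonempty products of elements of $X$ that have rank $\rho$. Every factor of such a product has rank $\rho$, so $Y$ is tame by Proposition 4.4. Let $X'$ be the set of elements of $YX$ of rank less than $\rho$. It is a tame subset of $S$, so $(X')^*$ is tame by induction.

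Read a product of elements of $X$ from the left, and start a new block each time the rank of the current block has fallen below $\rho$. This shows that $X^*\subseteq(X')^*\,Y$, so $X^*$ is tame.

Taking $X$ to be the image of $\Sigma$, we find that $S$ lies in the closure of the image of a bounded language $B$. As $B\subseteq\Sigma^*$, the two languages have the same ideal. ∎

### 4.3 Computing the Closure

It remains to compute the ideal of a bounded language. Unions correspond to intersections of ideals. Products are handled by elimination, after shifting the counters to the point where the two factors meet. The details are in Appendix A.

**Proposition 4.6.** *Given $J(X)$ and $J(Y)$ for $X,Y\subseteq\mathcal U$, one can compute $J(XY)$.*

For a star, we search for an inductive prime ideal, and use a specialisation to certify that its dimension is as small as possible.

**Proposition 4.7.** *Given $g\in\mathcal U$, one can compute $J(\{g^j:j\in\mathbb{N}\})$.*

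*Proof.* By Proposition 4.6, we may replace $g$ by a positive power, and may conjugate it by an element $(0,P)$ with $P\in\mathrm{GL}_n(K)$. In a basis adapted to $\operatorname{im}g^n\oplus\ker g^n$, the matrix of $g^n$ consists of an invertible block padded with zeros. The case of an empty block is immediate. So we may assume that $g=(c,A)$ with $A$ invertible. Write $A=A_0/q$, where $A_0$ and $q$ are polynomial.

Put $B(t)=A(x+tc)\in\mathrm{GL}_n(K(t))$. Since $x$ is a tuple of indeterminates, $B$ is defined and invertible at every integer. For $j\in\mathbb{Z}$ write $g^j=(jc,Y_j)$, so that $Y_0=I_n$ and $Y_{j+1}=Y_jB(j)$. For $m\ge1$ define
$$\Omega_m=\{(j,Y_j):j\in m\mathbb{N}\}\subseteq K^{1+n^2}.$$
It suffices to compute $I(\Omega_m)$ for some $m$. The set $\Omega_1$ is the union of the images of $\Omega_m$ under the iterates $0,\dots,m-1$ of the rational map $(t,M)\mapsto(t+1,MB(t))$. By Theorem 3.2(a),
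$$\dim\Omega_m=\dim\Omega_1=1+\gamma(B)\qquad\text{for all }m.\tag{3}$$

*Some $\Omega_m$ is irreducible.* Give $\mathbb{Z}$ the topology induced by $j\mapsto(j,Y_j)$. It is Noetherian, and translations are homeomorphisms, because the map above and its inverse are defined at all these points. Some point lies in exactly one irreducible component, and hence so does every point. The components thus form a finite translation-invariant partition of $\mathbb{Z}$. They are therefore the cosets of some subgroup $m\mathbb{Z}$ with $m\ge1$. By the chain argument of Proposition 4.2, $m\mathbb{N}$ is dense in $m\mathbb{Z}$. So $\Omega_m$ is irreducible.

*Specialisation does not increase the dimension.* Call $a\in\overline{\mathbb{Q}}^{\,r}$ *admissible* if the polynomial $(q\det A_0)(a+tc)$ in $t$ is nonzero, and then put $B_a(t)=A(a+tc)$. We claim that
$$\gamma(B_a)\le\gamma(B).\tag{4}$$
Replacing $a$ by $a+j_0c$ only translates $t$, so we may assume that this polynomial has no root in $\mathbb{N}$. Then $Y_j$ is defined at $x=a$ for all $j\in\mathbb{N}$, with value $B_a(0)\cdots B_a(j-1)$. Substituting $a$ for $x$ cannot increase the rank of the matrix defining $h_D(\Omega_1)$. Now (4) follows from Theorem 3.2(a). The admissible points include a nonempty open set, so by Theorem 3.2(c) equality holds in (4) for some admissible $a$.

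*The search.* Enumerate triples consisting of an integer $m\ge1$, an admissible point $a$, and an ideal $\mathfrak p\subseteq K[t,M]$ given by generators. Put $q_m(t)=\prod_{i=0}^{m-1}q(x+(t+i)c)$. Stop when the following conditions hold.

1. The ideal $\mathfrak p$ is prime and vanishes at $(0,I_n)$.
2. For each generator $f$, the polynomial $q_m(t)^{\deg f}f\bigl(t+m,\,MB(t)\cdots B(t+m-1)\bigr)$ lies in $\mathfrak p$.
3. The ring $K[t,M]/\mathfrak p$ has dimension $1+\gamma(B_a)$.

These conditions are decidable, the last by Theorem 3.2(b). The search stops, since we can take $\Omega_m$ irreducible, $\mathfrak p=I(\Omega_m)$, and $a$ giving equality in (4).

Conversely, suppose that the conditions hold. As $q_m$ has no integer root, the first two give $\mathfrak p\subseteq I(\Omega_m)$ by induction. If the inclusion were strict, then primality would give $\dim\Omega_m<1+\gamma(B_a)$, contrary to (3) and (4). Hence $\mathfrak p=I(\Omega_m)$. ∎

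**Proposition 4.8.** *The procedure `all_relations` in Figure 1 is effective and terminates. It returns a bounded language $B$ together with $J(B)=J(\Sigma^*)$.*

*Proof.* Both $B$ and $B\cup B\Sigma$ are bounded, so their ideals are computable by Propositions 4.6 and 4.7. Theorem 4.5 supplies a language that passes the test.

Suppose that $B$ passes, and let $Z$ be the closure of its image in $\mathcal U$. Then $Z$ contains the identity and the image of $B\Sigma$. By continuity, $Z$ is closed under right multiplication by the updates in $\Sigma$. Hence $S\subseteq Z$, and $J(B)=J(\Sigma^*)$. ∎

Combining this with (1) and Appendix B gives our first main result.

**Theorem 4.9.** *Given a counter-affine program and a location $q$, one can compute generators of the ideal of all polynomial relations between the initial values of the variables and their values at $q$. The initial values of the counters are arbitrary, and each data variable may have either an arbitrary or a prescribed rational initial value.*

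## 5 P-finite Automata

We now assume that $r=1$ and that every edge increments the counter by one, so $c_w=|w|$. For a language $L$ and an integer $k$, put
$$L[k]=\{(|w|,A_w(k)):w\in L\},$$
and let $Z_k(L)$ be its Zariski closure in $\mathbb{C}^{1+n^2}$. Our goal is to compute $Z_k(\Sigma^*)$.

Let $T(L)\subseteq\mathbb{C}^{2+n^2}$ be the zero set of $J(L)$. It is the closure of the set of points $(\xi,|w|,A_w(\xi))$ with $\xi\in\mathbb{C}$ and $w\in L$. Write $T_k(L)$ for its fibre over $x=k$. Then $Z_k(L)\subseteq T_k(L)$, and the example in Section 2 shows that the inclusion can be strict.

### 5.1 Specialisation

We first consider one degree at a time. Let $N$ be the number of monomials in $C,M$ of degree at most $D$. For a word $w$, let $\mathbf m_w\in\mathbb{Q}[x]^N$ list their values at $(|w|,A_w(x))$. Let $\eta_D(L)$ be the rank of the $\mathbb{Q}[x]$-module generated by the vectors $\mathbf m_w$ with $w\in L$. This module is a higher-degree version of the backward module of [4].

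**Proposition 5.1.** *For each $D$ we have $h_D(L[k])\le\eta_D(L)$, with equality for all but finitely many $k$. If equality holds at $k$ for every $D$, then $Z_k(L)=T_k(L)$.*

*Proof.* The number $h_D(L[k])$ is the rank of the vectors $\mathbf m_w(k)$. It is at most $\eta_D(L)$, and equality holds away from the roots of any nonzero minor of order $\eta_D(L)$.

Let $R=\{f\in\mathbb{Q}[x]^N:f\cdot\mathbf m_w=0\text{ for all }w\in L\}$. This module has rank $N-\eta_D(L)$, and its elements are coefficient vectors of polynomials in $J(L)$. The quotient $\mathbb{Q}[x]^N/R$ is torsion-free, and hence free, because $\mathbb{Q}[x]$ is a principal ideal domain. So a basis of $R$ extends to a basis of $\mathbb{Q}[x]^N$, and remains linearly independent at $x=k$.

If $h_D(L[k])=\eta_D(L)$, this specialised basis spans all relations of degree at most $D$ on $L[k]$, by counting dimensions. If this holds for every $D$, then each polynomial vanishing on $L[k]$ is the specialisation of an element of $J(L)$. Thus $T_k(L)\subseteq Z_k(L)$. ∎

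The exceptional values of $k$ may depend on $D$. For certain languages we can bound them uniformly.

**Proposition 5.2.** *Given a nonempty word $v$, one can compute an integer $k_v$ such that $Z_k(v^n\Sigma^*)=T_k(v^n\Sigma^*)$ for all $k\ge k_v$.*

*Proof.* Put $L=v^n\Sigma^*$. The matrices $A_{v^n}$ and $A_{v^{n+1}}$ have the same rank over $K$. Using their minors, compute $k_v$ such that both have this rank at every integer $k\ge k_v$.

Fix such a $k$. Since $vL\subseteq L$, the affine map
$$(C,M)\mapsto\bigl(C+|v|,\;A_v(k)M\bigr)$$
sends $L[k+|v|]$ into $L[k]$. The set $L[k+|v|]$ lies in the linear space $\mathbb{Q}\times A_{v^n}(k+|v|)\,\mathbb{Q}^{n\times n}$. The map is injective on this space, because
$$A_v(k)\,A_{v^n}(k+|v|)=A_{v^{n+1}}(k)$$
has the same rank as $A_{v^n}(k+|v|)$. It therefore has an affine left inverse there, and so $h_D(L[k])\ge h_D(L[k+|v|])$ for all $D$.

Iterating gives $h_D(L[k])\ge h_D(L[k+j|v|])$ for every $j\ge0$. For fixed $D$ and large $j$, the right-hand side is $\eta_D(L)$. Hence $h_D(L[k])=\eta_D(L)$ for every $D$, and Proposition 5.1 applies. ∎

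Theorem 4.5 reduces $\Sigma^*$ to finitely many languages of this kind.

**Proposition 5.3.** *We have $Z_k(\Sigma^*)=T_k(\Sigma^*)$ for all sufficiently large $k$. One can compute such a $k$ above any given integer.*

*Proof.* Compute $B$ as in Proposition 4.8, and discard stars of the empty word. In a word of $B$, either all starred factors are repeated fewer than $n$ times, or there is a first factor that is repeated at least $n$ times. Thus we can compute a finite cover
$$B\subseteq u_1L_1\cup\dots\cup u_\ell L_\ell,$$
where each $L_i$ is either $\{\varepsilon\}$ or $v_i^n\Sigma^*$ with $v_i$ nonempty. The ideals $J(L_i)$ are computable by Propositions 4.6 and 4.8. Define
$$E=\bigcup_{i=1}^{\ell}\bigl\{(\xi,\;|u_i|+c,\;A_{u_i}(\xi)M):(\xi+|u_i|,\,c,\,M)\in T(L_i)\bigr\}.$$
By continuity, $E\subseteq T(\Sigma^*)$. Moreover $E$ contains $(\xi,|w|,A_w(\xi))$ for all $\xi\in\mathbb{C}$ and $w\in B$. So $E$ is dense in $T(B)=T(\Sigma^*)$. It is constructible, being a finite union of polynomial images of closed sets.

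We claim that the fibre $E_k$ is dense in $T_k(\Sigma^*)$ for all but finitely many $k$. Let $X$ be an irreducible component of $T(\Sigma^*)$. If $X$ lies in one fibre, it affects at most one value of $k$. Otherwise, every component of each nonempty fibre of $X$ has dimension $\dim X-1$. The set $X\setminus E$ lies in a proper closed subset of $X$. All but finitely many fibres of that subset are empty or have dimension at most $\dim X-2$. This proves the claim.

Now let $k$ be at least each of the numbers $k_{v_i}$. Then $T_{k+|u_i|}(L_i)=Z_{k+|u_i|}(L_i)$ for every $i$, by Proposition 5.2, or trivially when $L_i=\{\varepsilon\}$. It follows that
$$\overline{E_k}\subseteq Z_k(\Sigma^*)\subseteq T_k(\Sigma^*).$$
By the claim, the outer sets coincide for all large $k$. Both are computable, so we can test successive values of $k$ until they do. ∎

**Theorem 5.4.** *Given a counter-affine program with one counter, incremented by one on every edge, and an initial configuration $(k_0,\alpha)\in\mathbb{Z}\times\mathbb{Q}^n$, one can compute the ideal of all polynomial invariants at each location. In particular, the strongest algebraic invariant of a P-finite automaton is computable.*

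*Proof.* By Appendix B, assume that there is one location. Compute $k\ge k_0$ as in Proposition 5.3. Then $Z_{k_0}(\Sigma^*)$ is the union of the finitely many points given by words shorter than $k-k_0$, and the closures of the sets
$$\bigl\{(k-k_0+c,\;A_u(k_0)M):(c,M)\in T_k(\Sigma^*)\bigr\},\qquad u\in\Sigma^{k-k_0}.$$
It is therefore computable. The strongest algebraic invariant is the closure of its image under $(c,M)\mapsto(k_0+c,\alpha M)$. ∎

### 5.2 Resets

A *reset edge* performs $(x,y):=(k,yA(x))$ for a constant $k\in\mathbb{Z}$. Resets allow counting loops to be run in sequence and inside an outer loop. To handle them we use the main theorem of [10]: given a constructible set of matrices defined over $\overline{\mathbb{Q}}$, one can compute the Zariski closure of the semigroup it generates.

**Corollary 5.5.** *Theorem 5.4 remains true if each edge either increments the counter by one or resets it.*

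*Proof.* Call a pair of a location and a counter value a *node* if it is the initial pair or the target of a reset edge. There are finitely many nodes. An execution consists of segments from node to node, each ending in its only reset, followed by a segment without resets.

The proof of Theorem 5.4, with Appendix B, computes the closure of the set of pairs $(|w|,A_w(k))$ for reset-free paths $w$ from a node to a location. Composing with the reset edges, we obtain for any two nodes the closure of the set of matrices of segments between them. These are closed sets of constant matrices. By [10] and the block encoding of Appendix B, we can compute the closure of their products along paths from the initial node to any given node.

It remains to apply these products to $\alpha$ and to compose with the last segment. All maps involved are polynomial, so replacing each set by its closure does not change the closure of the result. ∎

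**Remark 5.6.** Resets cannot be added to Theorem 4.9, by the following form of the undecidability argument of [10]. Given a vector addition system with resets, first set the counters to their initial values, and let $y$ start at $1$. Implement a decrement of $x_i$ by $(x_i,y):=(x_i-1,\,x_iy)$. Then $y\neq0$ exactly when no counter has become negative. So $y\,f(x)$ is an invariant exactly when $f$ vanishes on the reachable counter values. An algorithm for all invariants would decide whether there are finitely many such values, and this problem is undecidable [6].

## References

1. R. Ait El Manssour, M. Naraghi, M. Shirmohammadi and J. Worrell. Algebraic closure of matrix sets recognized by 1-VASS. *SODA*, 2026.
2. T. Becker and V. Weispfenning. *Gröbner Bases*. Springer, 1993.
3. G. Bumpus, C. Haase, S. Kiefer, P.-I. Stoienescu and J. Tanner. On the size of finite rational matrix semigroups. *ICALP*, 2020.
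4. A. Buna-Marginean, V. Cheval, M. Shirmohammadi and J. Worrell. On learning polynomial recursive programs. *POPL*, 2024.
5. H. Derksen, E. Jeandel and P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39, 2005.
6. C. Dufourd, A. Finkel and Ph. Schnoebelen. Reset nets between decidability and undecidability. *ICALP*, 1998.
7. R. Feng. On the computation of the Galois group of linear difference equations. *Math. Comp.* 87, 2018.
8. R. Feng. Difference Galois groups under specialization. *Trans. Amer. Math. Soc.* 374, 2021.
9. P. Gianni, B. Trager and G. Zacharias. Gröbner bases and primary decomposition of polynomial ideals. *J. Symbolic Comput.* 6, 1988.
10. E. Hrushovski, J. Ouaknine, A. Pouly and J. Worrell. On strongest algebraic program invariants. *J. ACM* 70, 2023. Preliminary version in *LICS*, 2018.
11. A. Humenberger, M. Jaroschek and L. Kovács. Automated generation of non-linear loop invariants utilizing hypergeometric sequences. *ISSAC*, 2017.
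12. A. Humenberger, M. Jaroschek and L. Kovács. Invariant generation for multi-path loops with polynomial assignments. *VMCAI*, 2018.
13. M. Karr. Affine relationships among variables of a program. *Acta Informatica* 6, 1976.
14. M. Kauers and B. Zimmermann. Computing the algebraic relations of C-finite sequences and multisequences. *J. Symbolic Comput.* 43, 2008.
15. L. Kovács. Reasoning algebraically about P-solvable loops. *TACAS*, 2008.
16. M. Müller-Olm and H. Seidl. Computing polynomial program invariants. *Inform. Process. Lett.* 91, 2004.
17. J. Müllner, M. Moosbrugger and L. Kovács. Strong invariants are hard: on the hardness of strongest polynomial invariants for (probabilistic) programs. *POPL*, 2024.
18. M. van der Put and M. F. Singer. *Galois Theory of Difference Equations*. Lecture Notes in Mathematics 1666, Springer, 1997.
19. E. Rodríguez-Carbonell and D. Kapur. Generating all polynomial invariants in simple loops. *J. Symbolic Comput.* 42, 2007.
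20. B. A. F. Wehrfritz. *Infinite Linear Groups*. Springer, 1973.
21. M. Wibmer. Skolem–Mahler–Lech type theorems and Picard–Vessiot theory. *J. Eur. Math. Soc.* 17, 2015.

## A Proof of Proposition 4.6

Let $X^\flat=\{(c,\sigma^{-c}(A)):(c,A)\in X\}$. This expresses each update in $X$ in terms of the final values of the counters. For $f\in\mathbb{Q}[x,C,M]$, applying $\sigma^c$ shows that $f(x,c,A(x-c))=0$ exactly when $f(x+c,c,A(x))=0$. Hence
$$f\in J(X^\flat)\iff f(x+C,C,M)\in J(X),$$
so $I(X^\flat)$ is computable.

Write $I(Y)$ in new variables $C',M'$. The ideal of $X^\flat\times Y$ over $K$ is generated by $I(X^\flat)$ and $I(Y)$. Compute its contraction $\mathfrak a$ to $\mathbb{Q}[x,C,M,C',M']$.

For $(c,A)\in X$ and $(d,B)\in Y$, applying $\sigma^{-c}$ gives
$$f\bigl(x,\,c+d,\,A(x)B(x+c)\bigr)=0\iff f\bigl(x-c,\,c+d,\,A(x-c)B(x)\bigr)=0.$$
Therefore $f\in J(XY)$ if and only if $f(x-C,\,C+C',\,MM')\in\mathfrak a$. So $J(XY)$ is the preimage of $\mathfrak a$ under a polynomial substitution, and is computable. ∎

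## B Reduction to One Location

For an edge $a$ from $p$ to $q$, let $\widehat A_a$ be the block matrix, with blocks indexed by pairs of locations, whose $(p,q)$ block is $\operatorname{diag}(A_a,1)$ and whose other blocks are zero. Keep the shift $c_a$. This defines a program with one location.

For any word $w$, the $(p,q)$ block of $\widehat A_w$ is $\operatorname{diag}(A_w,1)$ if $w$ is a path from $p$ to $q$, and is zero otherwise. Let $z$ be the indeterminate for the last diagonal entry of this block, and let $M$ denote the indeterminates for its upper left $n\times n$ part.

A polynomial $f(x,C,M)$ vanishes on all paths from $p$ to $q$ exactly when $z\,f(x,C,M)$ vanishes on all words of the new program. The ideal of these paths is therefore obtained from the ideal of all words by taking the quotient by $z$ and eliminating the remaining variables. The same argument applies when $x$ has a fixed initial value. ∎
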